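\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{rem}{\par\vspace{3mm}\noindent{\bf Remark.} }{\par\vspace{3mm}}
\newcommand{\Pf}{\noindent{\it Proof}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ot}{\otimes}
\renewcommand{\O}{{\cal O}}
\newcommand{\N}{{\cal N}}
\newcommand{\G}{\Gamma}
\newcommand{\qed}{\ \vrule width2mm height3mm \vspace{3mm}}
\begin{document}
\centerline{\bf A SHORT PROOF OF KOSZUL PROPERTY}
\centerline{\bf FOR THE COORDINATE RING OF A CURVE}
\bigskip
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The subject of this note is Koszul property of the algebra
$R_L=\bigoplus_{n\ge0}H^0(L^n)$, where $L$ is a line bundle on a smooth
connected projective curve $C$ of genus $g$ over an algebraically closed
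field $k$ (the definition is recalled in section 2). In \cite{P1}
A.~Polishchuk found a sufficient condition for this property. It covers the
theorem of M.~Finkelberg and A.~Vishik on canonical curves \cite{FV}, the
theorem of D.~Butler on bundles of degree $\ge 2g+2$ \cite{B}, and certain
special embeddings of tetragonal curves. We give a short proof of it in the
following form, where $K$ denotes the canonical bundle.

\begin{thm}\label{main} {\rm (cf. \cite[Theorem 6]{P1})}
Let $\deg L\ge g+3$ and put $h=h^1(L)$. Suppose that $C$ carries an effective
divisor $D$ of degree $d=\deg L-g-1+2h$ with the following properties:
\begin{itemize}
\item[\rm (a)] $|D|$ and $|L(-D)|$ have no base points,
$\dim|D|=\deg L-2g+4h-1$ and $\dim|L(-D)|=1$;
\item[\rm (b)] $h^1(L(D))=h^1(L^2(-D))=0$;
\item[\rm (c)] every effective divisor of degree $h$ contained in $D$ imposes
independent conditions on $H^0(K\ot L^{-1}(D))$.
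\end{itemize}
Then $R_L$ is Koszul.
\end{thm}

In \cite{P1} the curve is complex and $L$ is assumed in addition to be very
ample and projectively normal. Here these two properties of $L$ come out as
consequences. Also $D$ may have multiple points.

The original argument passes through the coordinate algebra $A$ of the finite
set $D$. One constructs an infinite complex of free $R_L$-modules approximating
a resolution of $A$ and bounds its homology. The algebra $A$ is Koszul by a
theorem of G.~Kempf \cite{K}, and this property is lifted to $R_L$ by a
criterion whose proof uses three spectral sequences. We do without the complex,
Kempf's theorem and the change of rings. We write down a finite family of
$R_L$-modules and check that each of them is built by extensions from modules
whose syzygies are again in the family. The only tools are Riemann--Roch
with duality, the base-point-free pencil trick and the long exact sequence
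of Tor.

The ideas combined here have the following sources. The inductive principle is
that of Koszul filtrations, due to A.~Conca, N.~V.~Trung and G.~Valla
\cite{CTV} and extended to modules by G.~Caviglia \cite{Ca}. Such filtrations
were used to reprove Kempf's theorem in \cite{CTV} and \cite{P2}, and our
Lemma \ref{points} adapts the argument of \cite[section 2]{P2} from a finite
set to the curve. The two pencils and the dimension count of Lemma
\ref{pencils} are those from which the complex of \cite{P1} is made.
The later proofs known to me concern special cases of the theorem. For $L=K$
there is one by G.~Pareschi and B.~P.~Purnaprajna \cite{PP}, who iterate the
vector bundle construction of M.~Green and R.~Lazarsfeld \cite{GL}, and one by
A.~Conca, M.~E.~Rossi and G.~Valla \cite{CRV}, who obtain a quadratic Gr\"obner
basis. The new point is that the pencils and the subdivisors of $D$ together
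form a closed family over $R_L$ itself, for any value of $h^1(L)$, so that a
single induction proves the whole theorem.

Let us show what this looks like for $L=K$. Write $R=R_K$,
$D=P_1+\ldots+P_{g-1}$, take $E\in|K(-D)|$, and let $J_Z\subset R$ be the ideal
of a divisor $Z$. The pencil trick gives exact triples
$$0\ra J_E(-1)\ra R(-1)^2\ra J_D\ra0,\qquad
0\ra J_D(-1)\ra R(-1)^2\ra J_E\ra0.$$
One climbs from $J_D$ to the maximal ideal $R_+$ along the chain
$$J_D\subset J_{P_1+\ldots+P_{g-3}}\subset\ldots\subset J_{P_1+P_2}
\subset J_{P_1}\subset R_+ .$$
Up to a shift, the first quotient is $R/J_{P_{g-2}+P_{g-1}}$ and the others are
$R/J_{P_i}$. The ideals $J_{P_{g-2}+P_{g-1}}$ and $J_{P_i}$ occur in chains of
the same kind, obtained by renumbering the points. So taking syzygies never
leads to anything new, and all these ideals have linear resolutions.

\section{A homological remark}

Let $R=R_0\oplus R_1\oplus\ldots$ be a commutative graded algebra with $R_0=k$.
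All modules are graded and vanish in negative degrees, and $N(-1)_n=N_{n-1}$.
A module $N$ is {\it linear} if $\Tor_i^R(N,k)$ is concentrated in degree $i$
for every $i\ge0$, that is, if its minimal free resolution has the form
$$\ldots\ra V_2\ot R(-2)\ra V_1\ot R(-1)\ra V_0\ot R\ra N\ra0$$
with vector spaces $V_i$ placed in degree $0$. The algebra $R$ is {\it Koszul}
if the module $k=R/R_+$ is linear.

Fix a family $\N$ of $R$-modules. We call a module $Q$ {\it elementary} if it
fits into an exact triple
$$0\ra N(-1)\ra V\ot R\ra Q\ra0$$
with $N\in\N$ and $V$ a vector space placed in degree $0$. We call a module
{\it good} if it has a finite filtration with elementary quotients. The next
statement is a variant of the principle of \cite{CTV} and \cite{Ca}.

\begin{prop}\label{crit}
If all modules in $\N$ are good, then all good modules are linear.
\end{prop}

\Pf. We show by induction on $i$ that $\Tor_i^R(Q,k)$ is concentrated in degree
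$i$ for all good $Q$. This property is preserved by extensions, so we may take
$Q$ elementary. Then $\Tor_0^R(Q,k)$ is a quotient of $V$. For $i\ge1$ the space
$\Tor_i^R(Q,k)$ embeds into $\Tor_{i-1}^R(N,k)(-1)$, which is concentrated in
degree $i$ because $N$ is good. \qed

\section{Application to a line bundle on a curve}

Let $L$ and $D$ be as in Theorem \ref{main}, and put $R=R_L$ and $r=d-h-1$.
The bundle $L=\O(D)\ot L(-D)$ is base-point free by (a). From Riemann--Roch
and (a) we get
\begin{equation}\label{RR}
h^0(L)=r+3,\qquad h^1(\O(D))=h^1(L(-D))=2h,
\end{equation}
and the assumption $\deg L\ge g+3$ reads
\begin{equation}\label{ineq}
d-r=h+1\le r.
\end{equation}

For a line bundle $F$ consider the $R$-module
$\G(F)=\bigoplus_{n\ge0}H^0(F\ot L^n)$. For an effective divisor $Z$ we write
$N_Z=\G(L(-Z))$, so that
$$N_Z(-1)=J_Z:=\bigoplus_{n\ge1}H^0(L^n(-Z))$$
is an ideal in $R$. Our family $\N$ consists of the modules
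$$\G(\O(D)),\qquad N_D,\qquad N_Z\ \ \hbox{for}\ \ 0\le Z\le D,\ \deg Z\le r.$$
By definition $R/J_Z$ is elementary whenever $N_Z\in\N$. In particular
$k=R/J_0$ is elementary. We have to check that the members of $\N$ are good.

\begin{lem}\label{pencils}
The modules $\G(\O(D))$ and $N_D=\G(L(-D))$ are good.
\end{lem}

\Pf. Let $F$ be one of the bundles $\O(D)$, $L(-D)$, and let $F'=L\ot F^{-1}$
be the other. Since $F$ is base-point free of positive degree, it is generated
by a 2-dimensional subspace $V\subset H^0(F)$. Twisting
$0\ra F^{-1}\ra V\ot\O\ra F\ra0$ by $L^n$ we get
$$0\ra F'\ot L^{n-1}\ra V\ot L^n\ra F\ot L^n\ra0.$$
As $H^0(F^{-1})=0$, the kernel of the multiplication map
$\mu:V\ot R\ra\G(F)$ is $\G(F')(-1)$. So the image of $\mu$ is elementary.

The cokernel of $\mu$ in degree $n$ is the kernel of
$$\alpha_n:H^1(F'\ot L^{n-1})\ra V\ot H^1(L^n).$$
By (b), and because $H^0(L)\ne0$, we have $H^1(F\ot L^m)=H^1(F'\ot L^m)=0$ for
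all $m\ge1$. Hence the source of $\alpha_n$ is zero for $n\ge2$, and $\alpha_1$
is surjective. The source and the target of $\alpha_1$ both have dimension $2h$
by (\ref{RR}), so $\alpha_1$ is injective too. Thus the cokernel of $\mu$ is
concentrated in degree $0$, and it is a finite sum of copies of the elementary
module $k$. \qed

\begin{lem}\label{points}
If $0\le Z\le D$ and $\deg Z\le r$, then $N_Z$ is good.
\end{lem}

\Pf. First we note that
\begin{equation}\label{indep}
H^0(L)\ra H^0(L|_Y)\ \hbox{ is surjective if }\ 0\le Y\le D,\ \deg Y\le r+1.
\end{equation}
It suffices to treat the case $\deg Y=r+1$. Then $D-Y$ has degree $h$, so
duality, (c) and (\ref{RR}) give
$$h^1(L(-Y))=h^0(K\ot L^{-1}(Y))=h^0(K\ot L^{-1}(D))-h=2h-h=h^1(L),$$
which is equivalent to the surjectivity in question.

Now let $W$ be one point of $D-Z$ if $\deg Z<r$, and let $W=D-Z$ if $\deg Z=r$.
In both cases $N_{Z+W}\in\N$, and $1\le\deg W\le r$ by (\ref{ineq}), so $R/J_W$
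is elementary. We will show that
$$N_Z/N_{Z+W}\simeq R/J_W.$$
The lemma then follows by descending induction on $\deg Z$, starting from the
good module $N_D$.

For every point $P$ of $W$ the subspace $H^0(L(-Z-P))$ is a hyperplane in
$H^0(L(-Z))$ by (\ref{indep}). This hyperplane is equal to $H^0(L(-Z-W))$: in
the first case $W=P$, and in the second case both spaces have dimension $2$ by
(\ref{RR}), (\ref{indep}) and (a). Choose $s\in H^0(L(-Z))$ outside this
hyperplane. Then $s$ generates $L(-Z)$ at every point of $W$, so the kernel
of the map
$$R\ra N_Z/N_{Z+W},\qquad f\mapsto fs$$
is $J_W$. This map is surjective in degree $0$ by the choice of $s$. In degree
$n\ge1$ its target embeds into $H^0(L^{n+1}(-Z)|_W)=s\cdot H^0(L^n|_W)$, so it
remains to see that $R_n\ra H^0(L^n|_W)$ is surjective. For $n=1$ this is
(\ref{indep}). For $n>1$ multiply by powers of a section of $L$ which vanishes
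at no point of $W$. \qed

\noindent{\it Proof of Theorem \ref{main}}. By Lemmas \ref{pencils} and
\ref{points} all modules in $\N$ are good. The module $k$ is elementary, so it
is linear by Proposition \ref{crit}. \qed

\begin{rem}
A Koszul algebra is generated in degree $1$, so the ample bundle $L$ is very
ample and projectively normal. Proposition \ref{crit} also shows that the
coordinate algebra $R/J_D$ of $D$ has a linear free resolution over $R$, which
is the additional conclusion obtained in \cite{P1}.
\end{rem}

For completeness we recall how the two classical cases follow, as in \cite{P1}.

\begin{cor} {\rm (\cite{FV})}
Let $C$ be a complex curve of genus $g\ge5$ which is not hyperelliptic,
trigonal or a plane quintic. Then $R_K$ is Koszul.
\end{cor}

\Pf. By \cite{GL} such a curve has an effective divisor $D$ of degree $g-1$ for
which $|D|$ and $|K(-D)|$ are base-point-free pencils. Take $L=K$, so that
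$h=1$. Then (a) holds, (b) holds for reasons of degree, and (c) says that no
point of $D$ is a base point of $|D|$. \qed

\begin{cor} {\rm (\cite{B})}
If $g\ge1$ and $\deg L\ge2g+2$, then $R_L$ is Koszul.
\end{cor}

\Pf. A general line bundle of degree $\ge g+1$ is non-special and base-point
free. Let $B$ be general of degree $g+1$. Then this applies to both $B$ and
$L\ot B^{-1}$, so any $D\in|L\ot B^{-1}|$ satisfies (a) with $h=0$. Condition
(b) holds for reasons of degree, and (c) is empty. \qed

\begin{thebibliography}{CRV}

\bibitem[B]{B} D.~C.~Butler, {\it Normal generation of vector bundles over a
curve}, J. Differential Geom. 39 (1994), 1--34.

\bibitem[Ca]{Ca} G.~Caviglia, {\it The pinched Veronese is Koszul},
J. Algebraic Combin. 30 (2009), 539--548; arXiv:math/0602487.

\bibitem[CRV]{CRV} A.~Conca, M.~E.~Rossi, G.~Valla, {\it Gr\"obner flags and
Gorenstein algebras}, Compositio Math. 129 (2001), 95--121.

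\bibitem[CTV]{CTV} A.~Conca, N.~V.~Trung, G.~Valla, {\it Koszul property for
points in projective spaces}, Math. Scand. 89 (2001), 201--216.

\bibitem[FV]{FV} M.~Finkelberg, A.~Vishik, {\it The coordinate ring of general
curve of genus $g\ge5$ is Koszul}, J. Algebra 162 (1993), 535--539.

\bibitem[GL]{GL} M.~Green, R.~Lazarsfeld, {\it A simple proof of Petri's theorem
on canonical curves}, in: Geometry Today (Rome, 1984), Progr. Math. 60,
Birkh\"auser, 1985, 129--142.

\bibitem[K]{K} G.~Kempf, {\it Syzygies for points in projective space},
J. Algebra 145 (1992), 219--223.

\bibitem[PP]{PP} G.~Pareschi, B.~P.~Purnaprajna, {\it Canonical ring of a curve
is Koszul: a simple proof}, Illinois J. Math. 41 (1997), 266--271.

\bibitem[P1]{P1} A.~Polishchuk, {\it On the Koszul property of the homogeneous
coordinate ring of a curve}, J. Algebra 178 (1995), 122--135;
arXiv:alg-geom/9312004 (we use the numbering of the arXiv version).

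\bibitem[P2]{P2} A.~Polishchuk, {\it Koszul configurations of points in
projective spaces}, J. Algebra 298 (2006), 273--283; arXiv:math/0412441.

\end{thebibliography}
\end{document}
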